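\documentclass[pre,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exact Reduced-order Models of a Multistable Viscoelastic Flow\\
without Spurious Stable States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viscoelastic flow past two side-by-side microcylinders has a phase
diagram with six regions, including bistable and tristable ones. The
reduced models learned so far from its stable states reproduce this
diagram only in part: the best of them misses one symmetry-breaking
transition and retains an unobserved branch. Here, we remove both
discrepancies. We prove that a reflection-symmetric cubic normal form
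with five parameter-dependent coefficients reproduces exactly every
diagram of the experimental type, including the positions of all stable
branches, and that degree three is minimal. A closed-form member has
all six regions and the reported critical Weissenberg numbers. Each
region is certified by a convex set of coefficients, so that learning
without spurious branches is a convex problem. The certified models
achieve the optimal reconstruction error among all symmetric models
with the observed phases. Finally, for any number of order parameters
$n\geq2$ and any finite symmetry group, a diagram carried by $k$
continuous branches is realizable if and only if it is lower
semicontinuous. In the plane, degree $2k-1$ suffices and is sharp. The
results are analytical, and no numerical fit is reported.
\end{abstract}

\maketitle

\section{Introduction}

Elastic stresses can make a creeping flow choose among the paths
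offered by a set of obstacles~\cite{Haward}. The choice depends on the
geometry and on the flow history. A useful reduced model must therefore
say which flow states are stable and also which are absent.

Most data-driven models are learned from trajectories, for instance by
sparse regression~\cite{SINDy} or by convex optimization with side
information~\cite{Ahmadi}. Recent neural architectures accommodate
several stable equilibria~\cite{Salas,Heilig}. Other approaches tune a
given model to prescribed bifurcation points~\cite{Szep}, or deform a
vector field into one with a single saddle-node bifurcation compatible
with finite data~\cite{Mischaikow}. At a fixed parameter value,
Sontag~\cite{Sontag} constructed polynomial fields for which a
prescribed finite set attracts almost every orbit, and Bachmann
\emph{et al.}~\cite{Bachmann} avoided spurious minima with Coulomb-type
potentials. A phase diagram requires more than these two constructions
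provide, since the field must remain continuous and symmetric while
states are created, merge, and disappear.

The flow considered here was studied experimentally by Hopkins
\emph{et al.}~\cite{Hopkins}, who found tristability for a wormlike
micellar solution passing two cylinders and fitted each transition with
its own Landau potential. Chen \emph{et al.}~\cite{Chen} recently sought
a single planar system for the whole diagram, using stable states alone.
Their polynomial model has 74 candidate terms and predicts
multistability over much too wide a range. Their closest match is a
symmetric neural network refined with negative samples. It lacks the
second transition at gap ratio $G=0.588$, and it has an extra branch at
$G=0.603$ that could not be removed without harming the fit. We know of
no later model that repairs these defects.

Our aim is to solve this reconstruction problem exactly. We show that a
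cubic system can have precisely the prescribed stable states at every
parameter value (Theorem~\ref{thm:exact}), and we write one down for the
experiment (Proposition~\ref{prop:closed}). We then replace negative
samples by convex constraints that provably exclude additional
attractors (Theorem~\ref{thm:convex}). Lastly, we characterize the
diagrams that can be realized for general obstacle arrays
(Theorem~\ref{thm:general}).

The paper is arranged as follows. Section II describes the flow and its
states. Section III develops the models and compares them with those of
Ref.~\cite{Chen}. Section IV gives conclusions and open questions. The
longer proofs are in the appendices.

\section{Experimental and Geometric Setup}

In the experiment~\cite{Hopkins}, the cylinders leave a central gap of
width $L_1$ and two side gaps of width $L_2$. The control parameters are
the gap ratio $G=L_1/(L_1+L_2)$ and the Weissenberg number $Wi$. Let
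$\bar u_+$, $\bar u_-$, and $\bar u_0$ be the mean velocities in the
upper, lower, and central gaps. The state variables are
\begin{equation}
\begin{aligned}
x=I'&=\frac{\bar u_++\bar u_--2\bar u_0}{\bar u_++\bar u_-+2\bar u_0},\\
y=I''&=\frac{\bar u_+-\bar u_-}{\bar u_++\bar u_-+\bar u_0}.
\end{aligned}
\end{equation}
We adopt the threshold $\delta=0.15$ of Ref.~\cite{Chen}. A state with
$y=0$ is symmetric (S) if $|x|<\delta$, diverging (D) if $x>\delta$, and
converging (C) if $x<-\delta$. A pair $(x,\pm y)$ with $x>\delta$ and
$y\ne0$ is asymmetric-diverging (AD). The six observed \emph{phases} are
S, C, D, AD, D--C (bistable), and AD--C (tristable).

We use the following observations, as summarized in Ref.~\cite{Chen}.
The flow is symmetric at low $Wi$. At $G=0.500$ it becomes D at
$Wi\approx13$ and AD at $Wi\approx44$. At $G=0.603$ it becomes C at
$Wi\approx20$ and has no further steady transition. At $G=0.588$ it
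passes through D--C to AD--C. The C state is not observed for
$G\lesssim0.57$, and D and AD are not observed for $G\gtrsim0.60$.

\section{Methods and Results}

We first state the problem and find the lowest degree that could solve
it. We then show that this degree suffices, explain how to learn the
coefficients, and extend the construction to other geometries.

\subsection{General setting}

Write $\mu=(G,Wi)\in\Lambda=[0.50,0.63]\times[1,200]$. A \emph{diagram}
assigns to each $\mu$ a nonempty finite set $\cS(\mu)$ of states. A
family
\begin{equation}
\dot x=f_1(x,y,\mu),\qquad \dot y=f_2(x,y,\mu)
\end{equation}
\emph{reproduces} the diagram if, for every $\mu$, its asymptotically
stable equilibria are exactly the points of $\cS(\mu)$. A \emph{sink} is
an equilibrium whose eigenvalues all have negative real part.

The data are $N$ stable states $\xi^i=(x^i,y^i)$ measured at parameters
$\mu^i$. As in Ref.~\cite{Chen}, the equilibrium loss and the
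reconstruction error are
\begin{align}
\mathcal L_{\rm eq}&=\frac1N\sum_{i=1}^N|f(\xi^i,\mu^i)|^2,\\
E_{\rm eq}&=\frac1N\sum_{i=1}^N\dist\bigl(\xi^i,\cS_f(\mu^i)\bigr),
\label{eq:error}
\end{align}
where $\cS_f$ is the set of stable equilibria of $f=(f_1,f_2)$. Neither
quantity penalizes an additional attractor. Below,
$t_+=\max\{t,0\}$.

\subsection{Reflection symmetry and the minimal degree}

Reflection in the channel centerline acts as $(x,y)\mapsto(x,-y)$. We
call $f$ \emph{equivariant} if $f_1$ is even and $f_2$ is odd in $y$.

\begin{proposition}\label{prop:degree}
An equivariant polynomial field with sinks at $(c,0)$ and $(d,\pm v)$,
where $c<d$ and $v>0$, has degree at least three.
\end{proposition}

\begin{proof}
Otherwise $f_1=p(x)+by^2$ and $f_2=y\,r(x)$, with $\deg p\le2$ and
$\deg r\le1$. We have $r(c)<0=r(d)$, so $r'>0$. The Jacobian at $(d,v)$
has trace $p'(d)$ and determinant $-2br'v^2$. Hence $p'(d)<0$ and $b<0$,
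and so $p(d)=-bv^2>0$. But $p'$ is affine and negative at both $c$ and
$d$. Thus $p(d)<p(c)=0$, a contradiction.
\end{proof}

\subsection{Polynomial normal form}

We let the standard cusp equation drive a supercritical
pitchfork~\cite{GH}:
\begin{equation}
\dot x=-P(x),\qquad \dot y=y\,[R(x)-y^2],
\label{eq:nf}
\end{equation}
where
\begin{equation}
P=x^3+a_2x^2+a_1x+a_0,\qquad R=\kappa x-\rho .
\end{equation}
The field is equivariant and is affine in the coefficient vector
$\theta=(a_0,a_1,a_2,\kappa,\rho)$, which will depend on $\mu$. Its
dynamics can be determined on the whole plane.

\begin{lemma}\label{lem:dyn}
Every forward orbit of Eq.~\eqref{eq:nf} converges to an equilibrium.
The asymptotically stable equilibria are exactly the points
\begin{equation}
\bigl(x^*,\pm\sqrt{R(x^*)_+}\,\bigr),
\label{eq:stable}
\end{equation}
where $P$ changes sign from negative to positive at $x^*$. They are
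sinks if $P'(x^*)>0$ and $R(x^*)\ne0$. Unless $P$ has a root of
multiplicity exactly two, they attract almost every initial condition.
\end{lemma}

\begin{proof}
Since $P$ is a monic cubic, $x(t)$ converges monotonically to a root
$x^*$. The variable $s=y^2$ obeys $\dot s=2s[R(x(t))-s]$. Once
$|R(x(t))-R(x^*)|<e$, it lies between solutions of the logistic
equations $\dot s=2s[R(x^*)\pm e-s]$. As $e>0$ is arbitrary,
$s\to R(x^*)_+$ if $s(0)>0$. Otherwise $s\equiv0$. The sign of $y$ is
preserved, so the orbit converges.

If $P$ changes sign as stated, then $x^*$ is asymptotically stable for
the first equation. For nearby initial conditions the comparison holds
from $t=0$, which proves asymptotic stability of \eqref{eq:stable}. At
any other equilibrium, either $x^*$ repels on one side, or $y=0$ and
$R(x^*)>0$. The Jacobian at \eqref{eq:stable} is triangular. Its
eigenvalues are $-P'(x^*)$ and either $R(x^*)$ (if $y=0$) or $-2R(x^*)$.
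Without a double root, an orbit that does not converge to
\eqref{eq:stable} lies on $y=0$ or on the vertical line through the
middle root of $P$.
\end{proof}

\subsubsection{Exact representation of the diagram}

Represent a reflection orbit $(x,\pm y)$ by the single point $(x,s)$
with $s=y^2$. We say that a reflection-invariant diagram is of
\emph{two-cylinder type} if there is a relatively open coexistence
region $B\subset\Lambda$ with the following properties.
\begin{itemize}
\item[(T1)] On $\Lambda\setminus B$ there is one orbit, which depends
continuously on $\mu$. On $B$ there are two orbits with different $x$.
They depend continuously on $\mu$ and extend continuously to
$\overline B$.
\item[(T2)] On $\partial B$, the single orbit is one of these two limits.
\item[(T3)] An orbit with $s>0$ has $x\ge\delta$, and any orbit that
coexists with it has $x\le-\delta$.
\end{itemize}
These conditions describe the experimental diagram, with $B$ the union
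of the D--C and AD--C regions. They allow folds, cusps, pitchforks, and
junctions of these. The shapes of the branches and of the phase
boundaries are otherwise arbitrary.

\begin{theorem}\label{thm:exact}
Every diagram of two-cylinder type is reproduced by Eq.~\eqref{eq:nf}
with a continuous map $\theta:\Lambda\to\RR^5$. The stable states are
sinks, except possibly on $\partial B$ and on the boundary of the region
where a state with $y\neq0$ exists.
\end{theorem}

The proof is in Appendix~\ref{app:exact}. No change of the variables
$(I',I'')$ is involved, and the result is not restricted to a
neighborhood of a bifurcation. In particular, whenever a neural network
has a diagram of this type, a cubic has the same one. The errors of the
polynomial model of Ref.~\cite{Chen}, whose coefficients are at most
quadratic in $\mu$, are thus not inherent in a low degree in the state
variables.

\subsubsection{A closed-form model}

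Choose continuous onset curves $0<W_1(G)<W_2(G)$ and edges $G_-<G_+$ for
the coexistence region. Set
\begin{equation}
\begin{gathered}
\epsilon=1-\frac{W_1}{Wi},\quad A=\sqrt{\epsilon_+},\quad
\tau=\frac{G_++G_--2G}{G_+-G_-},\\
g=\max\{-1,\min\{1,\tau\}\},\qquad \eta=(|\tau|-1)_+,
\end{gathered}
\end{equation}
and consider the following member of Eq.~\eqref{eq:nf}:
\begin{equation}
\left\{
\begin{aligned}
\dot x&=(\epsilon-x^2)(x+gA)-\eta A^2(x-gA),\\
\dot y&=y\Bigl(Ax-\frac{W_2-W_1}{Wi}-y^2\Bigr).
\end{aligned}\right.
\label{eq:closed}
\end{equation}

\begin{proposition}\label{prop:closed}
For $Wi\le W_1$, the only stable state of Eq.~\eqref{eq:closed} is
$(0,0)$. For $Wi>W_1$, the stable states are exactly
\[
\begin{array}{ll}
(-A,0)&\text{if }G>G_-,\\[2pt]
(A,0)&\text{if }G<G_+,\ Wi\le W_2,\\[2pt]
\bigl(A,\pm\sqrt{1-W_2/Wi}\,\bigr)&\text{if }G<G_+,\ Wi>W_2 .
\end{array}
\]
\end{proposition}

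\begin{proof}
If $Wi\le W_1$, then $P=x(x^2+|\epsilon|)$ and $R(0)<0$. Otherwise
\[
P=\begin{cases}
(x-A)[(x+A)^2+\eta A^2],&G\le G_-,\\
(x+A)(x+gA)(x-A),&G_-<G<G_+,\\
(x+A)[(x-A)^2+\eta A^2],&G\ge G_+,
\end{cases}
\]
with $|g|<1$ in the middle case. Also $R(-A)<0$ and $R(A)=1-W_2/Wi$.
Lemma~\ref{lem:dyn} gives the list.
\end{proof}

The observations of Sec.~II are matched by
\begin{equation}
\begin{gathered}
W_1=13+7\,\frac{G-0.500}{0.103},\qquad W_2=44,\\
G_-=0.57,\qquad G_+=0.60 .
\end{gathered}
\label{eq:numbers}
\end{equation}
At $G=0.500$, the sequence is S, D, AD, with bifurcations at $Wi=13$ and
$44$, and C never occurs. At $G=0.603$, the C branch bifurcates at
$Wi=20$, and D and AD never occur. At $G=0.588$, the sequence is S,
D--C, AD--C. The amplitudes follow the Landau square-root law near onset
and saturate at one. Because of the threshold $\delta$, the label S
persists up to $W_1/(1-\delta^2)\approx1.02\,W_1$.

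The onsets at other gap ratios, including $G=0.588$, are interpolated or
extrapolated in Eq.~\eqref{eq:numbers}. Measured curves $W_1$ and $W_2$
can be substituted without changing the proof.

Raising $G_+$ to $0.61$ adds D and AD branches at $G=0.603$ and moves no
existing stable state. Hence a model can have or lack these branches
while fitting the other states equally well.

\subsection{Convex learning of the normal form}

We now pass from a known diagram to finitely many measurements. Fix
$L=1.1$. A \emph{configuration of phase $\varphi$} is a set in the strip
$|x|<L$ consisting of one state of each kind named in $\varphi$, with a
mirror pair for AD.

\subsubsection{Phase constraints}

Let $K_\varphi\subset\RR^5$ be defined by
\begin{equation}
\kappa>0,\qquad\rho>0,\qquad P(-L)<0<P(L),
\label{eq:common}
\end{equation}
together with the conditions in Table~\ref{tab:cells}. The inequality
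$a_2^2<3a_1$ is convex and all the others are affine in $\theta$. Thus
$K_\varphi$ is open and convex.

\begin{table}[t]
\caption{Convex conditions that certify each phase.}
\label{tab:cells}
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\hline\hline
Phase & Condition on $P$ & Condition on $R$\\
\hline
S & $a_2^2<3a_1$, $P(-\delta)<0<P(\delta)$ & $R(L)<0$\\
C & $a_2^2<3a_1$, $P(-\delta)>0$ & $R(L)<0$\\
D & $a_2^2<3a_1$, $P(\delta)<0$ & $R(L)<0$\\
AD & $a_2^2<3a_1$, $P(\delta)<0$ & $R(\delta)>0$\\
D--C & $P(-\delta)>0>P(\delta)$ & $R(L)<0$\\
AD--C & $P(-\delta)>0>P(\delta)$ & $R(\delta)>0$\\
\hline\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:cells}
If $\theta\in K_\varphi$, the stable states of Eq.~\eqref{eq:nf} form a
configuration of phase $\varphi$. They are sinks and attract almost
every orbit. Every configuration of phase $\varphi$ arises from some
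$\theta\in K_\varphi$.
\end{lemma}

\begin{proof}
In the first four rows $P'>0$ everywhere. So $P$ has one real root,
which is simple and is located by the sign conditions. In the last two
rows $P$ has one simple root in each of $(-L,-\delta)$,
$(-\delta,\delta)$, and $(\delta,L)$. The function $R$ is increasing and
is negative for $x\le0$. It is negative at every root if $R(L)<0$, and
positive at the root in $(\delta,L)$ if $R(\delta)>0$. Now apply
Lemma~\ref{lem:dyn}.

Conversely, for a configuration with one abscissa $u$, or two abscissas
$c<d$, take respectively
\begin{equation}
P=(x-u)^3+(x-u),\qquad P=x(x-c)(x-d).
\label{eq:nodeP}
\end{equation}
Without or with an AD pair $(d,\pm v)$, take respectively
\begin{equation}
R=x-2L,\qquad R=v^2\,\frac{x-\delta/2}{d-\delta/2}.
\label{eq:nodeR}
\end{equation}
These choices satisfy all the inequalities and have the required stable
states.
\end{proof}

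\subsubsection{The learning problem}

Let $\Omega_\varphi\subset\Lambda$ be disjoint compact sets on which the
phase is taken to be $\varphi$, and let their union contain all $\mu^i$.
For example, they may be the regions of the experimental diagram with
arbitrarily thin strips removed along the boundaries. The negative
samples of Ref.~\cite{Chen} are selected from this same diagram. For
fixed basis functions $b_j$, write
$\theta(\mu)=\sum_j\theta_jb_j(\mu)$ and solve
\begin{equation}
\begin{gathered}
\text{minimize }\ \mathcal L_{\rm eq}\ \text{ subject to}\\
\theta(\mu)\in K_\varphi\ \text{ for all $\varphi$ and all }
\mu\in\Omega_\varphi .
\end{gathered}
\label{eq:program}
\end{equation}
Call the data \emph{consistent} if the observations at each
$\mu^i\in\Omega_\varphi$ belong to a single configuration of phase
$\varphi$. Not every coexisting state needs to have been measured.

\begin{theorem}\label{thm:convex}
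Problem~\eqref{eq:program} is convex. Every feasible model has exactly
the phase $\varphi$ throughout $\Omega_\varphi$, and no other attractor
there. If the data are consistent and the $b_j$ span the polynomials in
$(G,Wi)$ up to a sufficiently high degree, then the minimum is zero. In
that case every minimizer has all observations as sinks, and
$E_{\rm eq}=0$.
\end{theorem}

The proof is in Appendix~\ref{app:convex}. No stability penalty, root
search, or retraining is needed. Data with scatter are treated in
Sec.~\ref{sec:comparison}.

When complete configurations are known on a mesh, even the optimization
can be avoided, and the behavior between samples is controlled.

\begin{corollary}\label{cor:mesh}
Assign Eqs.~\eqref{eq:nodeP} and \eqref{eq:nodeR} to the vertices of a
triangulation of $\Lambda$, and interpolate $\theta$ linearly.

(i) If the vertices of a triangle share a phase, the model has that
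phase on the whole triangle. Each of $u$, $c$, $d$, and
$v^2/(d-\delta/2)$ that occurs stays between its smallest and largest
vertex values.

(ii) If C is absent at the vertices of any triangle, it is absent on the
whole triangle. The same holds for AD, and for D and AD taken together.
\end{corollary}

With correct vertex data, the predicted phase can therefore be wrong
only in triangles that meet a true phase boundary. Elsewhere, the error
in $x$ is at most the measurement error plus the variation of the true
branch over one triangle.

\subsection{Normal forms for general geometries}

Larger arrays have more order parameters and other symmetries. Let the
state be $z\in\RR^n$ with $n\ge2$, let $\Gamma$ be a finite group of
orthogonal matrices, and let $\Lambda$ be any compact metric space. A
\emph{branch} is a continuous map $z_j:\Lambda_j\to\RR^n$ on a nonempty
closed set $\Lambda_j\subset\Lambda$. A $\Gamma$-invariant diagram is
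\emph{carried by $k$ branches} if $\Gamma$ permutes the branches
$z_1,\dots,z_k$ and
\begin{equation}
\cS(\mu)\subset Z(\mu):=\{z_j(\mu):\mu\in\Lambda_j\}.
\end{equation}
The diagram is \emph{lower semicontinuous} if every open set that meets
$\cS(\mu)$ also meets $\cS(\mu')$ for all $\mu'$ near $\mu$.

\begin{theorem}\label{thm:general}
For a $\Gamma$-invariant diagram carried by $k$ branches, the following
are equivalent.

(a) The diagram is lower semicontinuous.

(b) It is reproduced by a continuous family of locally Lipschitz fields
such that, for every $\mu$, almost every orbit converges to a point of
$\cS(\mu)$.

(c) Statement (b) holds with $\Gamma$-equivariant polynomial fields of
degree at most $2\lceil n/2\rceil(k-1)+1$ whose forward orbits are
bounded.

In (c), every state that lies on only one branch can be made a sink. For
$n=2$ with reflection symmetry, the bound $2k-1$ cannot be lowered for
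any $k$.
\end{theorem}

The proof is in Appendix~\ref{app:general}. At a fixed parameter value it
uses the Coulomb potentials of Ref.~\cite{Bachmann} and a divergence
argument in the spirit of Rantzer~\cite{Rantzer}. For $n=2$ and equal
weights, the orbits are those of the Newton flow of a complex
polynomial~\cite{Smale}. The new step is to clear denominators so that
the admissible polynomial fields form a lower semicontinuous family of
convex sets. A continuous choice is then possible through all
bifurcations. Taking $\Gamma$ trivial covers channels with imperfect
symmetry.

\subsection{Quantitative comparison}
\label{sec:comparison}

Table~\ref{tab:comparison} compares the branch structures. The
closed-form model is the only entry that agrees with the experiment in
all three columns. Its stable states are also known at every parameter
value, whereas those of the other models were computed on a grid.

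\begin{table}[t]
\caption{Stable branches at the three reference gap ratios. The
polynomial and neural-network (NN) entries are the symmetric models
reported in Ref.~\cite{Chen}.}
\label{tab:comparison}
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lccc@{}}
\hline\hline
 & C at & AD at & D at\\
 & $0.500$ & $0.588$ & $0.603$\\
\hline
Experiment & no & yes & no\\
Polynomial & yes & delayed & yes\\
NN & yes & no & yes\\
NN with negative samples & no & no & yes\\
Eqs.~\eqref{eq:closed} and \eqref{eq:numbers} & no & yes & no\\
\hline\hline
\end{tabular}
\end{table}

Real measurements are not exactly consistent, because repeated runs
differ and the channel is slightly asymmetric. At each distinct sampled
parameter value $\mu$, choose a configuration $\Sigma(\mu)$ of the
observed phase, and define
\begin{equation}
E_*=\inf_\Sigma\frac1N\sum_{i=1}^N\dist\bigl(\xi^i,\Sigma(\mu^i)\bigr).
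\end{equation}
This number depends only on the data and their phase labels. It
vanishes for consistent data.

\begin{corollary}\label{cor:floor}
Every equivariant model with the observed phases at the sampled
parameters has $E_{\rm eq}\ge E_*$. The infimum of $E_{\rm eq}$ over
feasible models of Eq.~\eqref{eq:program} with polynomial $\theta$
equals $E_*$.
\end{corollary}

\begin{proof}
The stable states of such a model are an admissible choice of $\Sigma$,
which gives the lower bound. Conversely, any $\Sigma$ is a consistent
data set. By Theorem~\ref{thm:convex}, some feasible model has exactly
these stable states at the sampled parameters.
\end{proof}

Thus no equivariant architecture with the correct phases can fit the
measurements better than the cubic. Reference~\cite{Chen} reports
$E_{\rm eq}=0.2960$, $0.1503$, and $0.2067$ for its three models in
Table~\ref{tab:comparison}, none of which has the correct phases. We
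have not evaluated $E_*$, or the error of Eq.~\eqref{eq:closed}, on its
445 observations, and we claim no numerical value for either.

\section{Conclusions and Outlook}

The six-phase diagram of viscoelastic flow past two cylinders is
reproduced by a cubic normal form, and by no equivariant field of lower
degree whose stable states are sinks. The missing AD transition and the
extra D branch of the earlier reconstruction can both be removed. The
exclusion of spurious states is a convex constraint that is compatible
with an exact fit of consistent data. For general geometries with
finitely many branches, lower semicontinuity is the only condition that
a diagram must satisfy.

These models represent a measured diagram and do not derive it from the
fluid equations. They also leave the transient dynamics undetermined.
For instance, Theorem~\ref{thm:exact} needs no feedback of $y$ on $x$,
so stable states cannot reveal such feedback without assumptions on the
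parameter dependence. Whether the fluid has a hidden D state at
$G=0.603$ remains an experimental question.

It would be useful to find how low the degree in $(G,Wi)$ can be in
Eq.~\eqref{eq:program} for the actual measurements. The optimal degree
in Theorem~\ref{thm:general} for $n\ge3$ is also left open.

\appendix

\section{Details of the exact representation}
\label{app:exact}

We prove Theorem~\ref{thm:exact}, with the convention
$\dist(\mu,\emptyset)=1$. Put $M=\Lambda\setminus B$. Let $u$ on $M$, and
$c\le d$ on $\overline B$, be the abscissas of the orbits in (T1).

\emph{Construction of $P$.} On $\partial B$, the function $c+d-u$ is
continuous, and by (T2) it is the abscissa of the orbit that disappears.
Extend it to a continuous function $\tilde m$ on $\Lambda$ by the Tietze
theorem. On $\overline B$, put $t=\min\{1,\dist(\mu,M)\}$ and
\[
m=(1-t)\max\{c,\min\{d,\tilde m\}\}+t\,\frac{c+d}2 .
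\]
Then $c<m<d$ on $B$, and $m=\tilde m$ on $\partial B$. Define
\begin{equation}
P=\begin{cases}
(x-c)(x-m)(x-d),&\mu\in\overline B,\\
(x-u)[(x-\tilde m)^2+\dist(\mu,B)],&\mu\in M .
\end{cases}
\end{equation}
Both expressions equal $(x-u)(x-\tilde m)^2$ on $\partial B$, so the
coefficients are continuous. The sign of $P$ changes from negative to
positive exactly at $c$ and $d$ if $\mu\in B$, and exactly at $u$ if
$\mu\in M$. These roots are simple for $\mu\notin\partial B$.

\emph{Construction of $R$.} Let $T$ be the set of all $(\mu,x,s)$ with
$x\ge0$ such that $(x,s)$ is an orbit at $\mu$ or one of the two limit
orbits at $\mu\in\partial B$. By (T1), $T$ is compact. Property (T3)
passes to the limit orbits by continuity. Consider the continuous
function
\[
\psi=s/\max\{x,\delta\}
\]
on $T$. Over a given $\mu$, either all points of $T$ have $s=0$, or by
(T3) there is only one point. So $\psi$ depends on $\mu$ alone. Since $T$
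is compact, $\psi$ defines a continuous function on the projection of
$T$, which is closed in $\Lambda$. Extend it to a continuous
$\kappa\ge0$ on $\Lambda$.

Let $Y$ be the set of parameters at which an orbit with $s>0$ exists, and
put $\rho=\dist(\mu,Y)$. At an orbit with $s>0$ we have $\rho=0$ and
$\kappa=s/x$, so $R(x)=s$. At an orbit with $s=0$ we have either $x<0$
or $\kappa=0$, so $R(x)\le0$. By Lemma~\ref{lem:dyn}, the diagram is
reproduced.

It remains to check that the last inequality is strict off $\partial Y$.
Outside $\overline Y$ we have $\rho>0$. On $Y$ we have $\kappa>0$, and an
orbit with $s=0$ has $x\le-\delta$. This proves the statement about
sinks.\hfill$\square$

\section{Details of the convex learning problem}
\label{app:convex}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The field is affine in the unknowns $\theta_j$, so $\mathcal L_{\rm eq}$
is a convex quadratic. The feasible set is an intersection of linear
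preimages of convex sets. The statement on feasible models follows from
Lemma~\ref{lem:cells}, since a further attractor would have a basin of
positive measure.

Suppose the data are consistent, and let $\nu_1,\dots,\nu_q$ be the
distinct sampled parameter values. If $\nu_l\in\Omega_\varphi$,
Lemma~\ref{lem:cells} gives $\vartheta_l\in K_\varphi$ for which the
observations at $\nu_l$ are equilibria. On $\Omega_\varphi$, let
$\theta^0(\mu)$ be the average of the $\vartheta_l$ with
$\nu_l\in\Omega_\varphi$, with weights proportional to
$|\mu-\nu_l|^{-2}$, and set $\theta^0(\nu_l)=\vartheta_l$. If
$\Omega_\varphi$ contains no sample, use any constant in $K_\varphi$.
Then $\theta^0$ is continuous on the compact set
$\bigcup_\varphi\Omega_\varphi$. By convexity, $\theta^0(\Omega_\varphi)$
is a compact subset of the open set $K_\varphi$.

By the Stone--Weierstrass theorem, there are polynomial maps $\pi_r$
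converging uniformly to $\theta^0$. Fix polynomials $\ell_l$ with
$\ell_l(\nu_l)=1$ that vanish at the other samples. The polynomial maps
\[
\pi_r+\sum_{l=1}^q\bigl[\vartheta_l-\pi_r(\nu_l)\bigr]\ell_l
\]
equal $\vartheta_l$ at $\nu_l$ and also converge uniformly to $\theta^0$.
For large $r$ they are feasible and have $\mathcal L_{\rm eq}=0$.

Finally, take any minimizer. Each observation is then an equilibrium. By
the proof of Lemma~\ref{lem:cells}, an unstable equilibrium either has
$|x|<\delta$ in the phase D--C or AD--C, or has $x>\delta$ and $y=0$ in
the phase AD or AD--C. Consistent data contain no such point, so every
observation is a sink.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mesh}]
(i) The phase is preserved because $K_\varphi$ is convex. With one
abscissa, each vertex polynomial is negative to the left of its root and
positive to the right. A convex combination therefore has its root
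between the extreme vertex roots. With two abscissas, the same argument
applies separately on $x<0$ and $x>0$. In the phases containing AD, the
interpolant is $R=\kappa(x-\delta/2)$. Hence $v^2/(d-\delta/2)=\kappa$,
which is a convex combination of its vertex values.

(ii) A vertex without C has $P<0$ on $(-\infty,-\delta]$. A vertex
without D and AD has $P>0$ on $[\delta,\infty)$. A vertex without AD has
$R<0$ on $(-\infty,L]$ and $P>0$ on $[L,\infty)$. Each property is
preserved by convex combinations and excludes the states in question.
\end{proof}

\section{Details for general geometries}
\label{app:general}

We prove Theorem~\ref{thm:general}. Clearly (c) implies (b).

\emph{Necessity: (b) implies (a).} Let $\zeta\in\cS(\mu)$ and $r>0$. By
asymptotic stability, there are a closed ball $V$ about $\zeta$ and a
time $t_0>0$ such that all orbits from $V$ satisfy $|z-\zeta|<r$ on
$[0,t_0]$ and lie in the interior of $V$ at time $t_0$. By continuous
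dependence, this remains true for $\mu'$ near $\mu$. Iterating, the
orbits from $V$ satisfy $|z-\zeta|<r$ for all positive times. Almost all
of them converge to $\cS(\mu')$, so $\dist(\zeta,\cS(\mu'))\le r$.

\emph{Construction under (a).} Extend each branch to a continuous map
$\tilde z_j$ on $\Lambda$. Write $\gamma j$ for the index of the branch
$\gamma z_j$. The averages
$|\Gamma|^{-1}\sum_\gamma\gamma^{-1}\tilde z_{\gamma j}$ are again
extensions. We denote them by $z_j$, and they satisfy
$z_{\gamma j}=\gamma z_j$ on all of $\Lambda$. Put $p=\lceil n/2\rceil$
and
\[
q_j=|z-z_j(\mu)|^2+\dist(\mu,\Lambda_j),\qquad Q=\prod_{j=1}^kq_j^p .
\]
The polynomial $Q$ is $\Gamma$-invariant and nonnegative, and it vanishes
exactly on $Z(\mu)$. For $\zeta\in Z(\mu)$, define
\begin{equation}
F_{\mu,\zeta}(z)=-Q(z)\,\frac{z-\zeta}{|z-\zeta|^{2p}} .
\end{equation}
On the graph of the $j$th branch this equals
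$-(z-z_j)\prod_{i\ne j}q_i^p$. So it is a polynomial field of degree
$2p(k-1)+1$. Its coefficients are continuous in $(\mu,\zeta)$ on each of
the $k$ closed graphs, and hence on their union. Let
\[
\mathcal K(\mu)=\Bigl\{\sum_{\zeta\in\cS(\mu)}w_\zeta F_{\mu,\zeta}:
w_\zeta>0,\ \sum_\zeta w_\zeta=1\Bigr\}.
\]

These nonempty convex sets form a lower semicontinuous family. Indeed,
suppose an open set $O$ contains $\sum w_\zeta F_{\mu,\zeta}$. For $\mu'$
near $\mu$, (a) provides a point $\zeta'\in\cS(\mu')$ near each $\zeta$.
Then $\sum w_\zeta F_{\mu',\zeta'}$ lies in $O$ and in the closure of
$\mathcal K(\mu')$, so $O$ meets $\mathcal K(\mu')$.

We now use the following case of Michael's selection theorem
(Theorem~$3.1'''$ of Ref.~\cite{Michael}). A lower semicontinuous map
from a metric space to the nonempty convex subsets of a
finite-dimensional normed space has a continuous selection; the subsets
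need not be closed. This gives a continuous family
$F_\mu\in\mathcal K(\mu)$. The operation $F\mapsto\gamma F\circ\gamma^{-1}$
sends $F_{\mu,\zeta}$ to $F_{\mu,\gamma\zeta}$ and so preserves
$\mathcal K(\mu)$. Averaging over $\Gamma$ makes $F_\mu$ equivariant.

\emph{Local dynamics.} Fix $\mu$. Off $\cS$ we have $F=QX$, where
\begin{equation}
\begin{aligned}
X&=-\sum_\zeta w_\zeta\frac{z-\zeta}{|z-\zeta|^{2p}},\\
\operatorname{div}X&=(2p-n)\sum_\zeta\frac{w_\zeta}{|z-\zeta|^{2p}}\ge0 .
\end{aligned}
\end{equation}
Each summand of $X$ is radial, so $X=\nabla\Phi$ for a smooth function
$\Phi$ on $\RR^n\setminus\cS$. Near $\zeta\in\cS$,
\[
(z-\zeta)\cdot X=-w_\zeta|z-\zeta|^{2-2p}+O(|z-\zeta|)<0 .
\]
Thus $\zeta$ is asymptotically stable for $F$ and attracts a small open
ball $U_\zeta$. If $\zeta$ lies only on branch $j$, the Jacobian there is
the identity times $-w_\zeta\prod_{i\ne j}q_i(\zeta)^p<0$, so $\zeta$ is
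a sink. For $|z|>\max_\zeta|\zeta|$ we have $z\cdot X<0$. Hence large
closed balls about the origin are forward invariant, and forward orbits
are bounded.

\emph{Global dynamics.} Fix such a ball. Let $H$ be the set of its points
whose forward $X$-orbit never meets $\bigcup_\zeta U_\zeta$. This set is
compact and forward invariant. Let $\phi$ be the time-one map of $X$ on
$H$. By Liouville's formula, $\det D\phi\ge1$. Add a constant to $\Phi$
so that $\Phi\ge0$ on $H$. Then
\[
\int_H\Phi\ \ge\int_{\phi(H)}\Phi
=\int_H(\Phi\circ\phi)\det D\phi\ \ge\int_H\Phi\circ\phi .
\]
On the other hand, $\Phi\circ\phi\ge\Phi$, with equality only where
$X=0$. So $X=0$ almost everywhere on $H$. The zeros of $X$ are zeros of
the nonzero polynomial field $F$, and therefore $H$ has measure zero.

The $X$-orbits through the finite set $Z\setminus\cS$ also have measure
zero, because $n\ge2$. Every other point of the ball outside $\cS$
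reaches some $U_\zeta$ along a compact arc on which $Q>0$. Its $F$-orbit
follows the same arc and converges to $\zeta$. Hence $\cS$ attracts
almost every point, and there is no other asymptotically stable
equilibrium. This proves (c).

\emph{Sharpness.} Let $n=2$, and take a constant diagram of $k$ points
on the axis $y=0$. This axis is invariant for every equivariant field.
The polynomial $f_1(x,0)$ must change sign from positive to negative at
each of the $k$ points. It therefore has another zero between any two
consecutive ones, and its degree is at least $2k-1$.\hfill$\square$

\end{document}
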